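\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed number of nodal domains]{Sign changing solutions of Lane Emden problems with a prescribed number of nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $-\Delta u=|u|^{p-1}u$ in $\Omega$, $u=0$ on $\partial\Omega$, for a fixed exponent $p$ and a smooth bounded planar domain without symmetries. There is an absolute constant $p_0$ such that, if $p\geq p_0$ and $\Omega$ is convex, then for every large $n$ there is a solution with exactly $n$ nodal domains. If $\Omega$ has a neck, the same holds with solutions whose nodal line does not touch $\partial\Omega$. Both results follow from the construction of long chains of alternating peaks along a double normal of $\Omega$.
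\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$. The Lane Emden problem
\begin{equation}\label{E}\tag{$\mathcal E_p$}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has infinitely many solutions, but the min-max theory which produces them says little about their shape. The \emph{nodal line} of a solution $u$ is the closure of $\{z\in\Omega:u(z)=0\}$, and the \emph{nodal domains} are the components of $\{u\neq0\}$. We ask whether the number of nodal domains can be prescribed, and whether the nodal line can at the same time be kept away from $\partial\Omega$.

In a ball the radial solutions answer both questions. In a general domain, variational methods give a solution with exactly two nodal domains \cite{CCN}, while at higher levels they bound the number of nodal domains only from above \cite{BW}. De Marchis, Ianni and Pacella \cite{DIP} asked which domains other than the ball admit solutions with an interior nodal line. They found one, with two nodal domains, for $p$ large and $\Omega$ simply connected with a rotational symmetry of order at least four.

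Later constructions fix the number of peaks first and then move a parameter. In symmetric domains, and for $p$ beyond a threshold depending on $n$, there are towers with $n$ nodal domains \cite{PR} and rows of $n$ alternating peaks \cite{BPW}. See \cite{EMP,BIP,WWWZ} for more on the limit $p\to\infty$. For fixed $p$ one can instead take $\Omega$ close to an annulus \cite{AGG} or to a curve \cite{ACP}, and then the required closeness depends on $n$. We know of no smooth domain without symmetries in which, for one fixed exponent, the number of nodal domains had been shown to be unbounded.

Here both $p$ and $\Omega$ are fixed. Throughout, $p_0$ is the absolute constant of Proposition \ref{gap}.

\begin{theorem}\label{convex}
Let $p\geq p_0$ and let $\Omega$ be convex. Then there is $n_0$ such that, for every $n\geq n_0$, problem \eqref{E} has a solution with exactly $n$ nodal domains.
\end{theorem}

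A \emph{chord} is a pair $P=(P_0,P_1)$ of distinct points of $\partial\Omega$ such that the open segment joining them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. Chords form an open subset of $\partial\Omega\times\partial\Omega$. The critical points of the length $\ell(P)=|P_1-P_0|$ are the \emph{double normals}, that is, the chords orthogonal to $\partial\Omega$ at both ends. The curvature of $\partial\Omega$ is taken positive for a disc. A \emph{neck} is a double normal with negative curvature at both ends.

\begin{theorem}\label{neck}
Let $p\geq p_0$ and assume that $\Omega$ has a neck. Then there is $n_0$ such that, for every $n\geq n_0$, problem \eqref{E} has a solution with exactly $n$ nodal domains whose nodal line does not touch $\partial\Omega$.
\end{theorem}

\begin{remark}
The existence of a neck is stable under $C^2$-small perturbations of $\Omega$. Every convex domain acquires a neck after an arbitrarily $C^1$-small perturbation near the ends of a diameter.
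\end{remark}

Our solutions have large energy and concentrate along a segment. They are modelled on the entire solution $U(x,y)$ obtained by odd reflections from the ground state of the strip $(0,\pi)\times\R$. This is a row of peaks of alternating sign which decays exponentially as $|y|\to\infty$.

We call a nonempty compact set $\cK$ of chords \emph{extremal} if $\ell$ has a constant value $\ell_0$ on $\cK$, and $\ell-\ell_0$ has a constant strict sign on $\mathcal N\setminus\cK$ for some neighborhood $\mathcal N$ of $\cK$.

\begin{theorem}\label{main}
Let $p\geq p_0$ and let $\cK$ be an extremal set of chords. Assume that for $i=0,1$ the curvature at $P_i$ has a constant sign $s_i\in\{\pm1\}$ for $P\in\cK$. Then, for every large integer $k$ with $(-1)^{k+1}=s_0s_1$, problem \eqref{E} has a solution $u_k$ with the following properties.
\begin{itemize}
\item[(i)] There are chords $P^k$ approaching $\cK$ and similarities $\sigma_k$ of ratio $\lambda_k=k\pi/\ell_0+o(1)$, with $\sigma_k(P^k_0)\to(0,0)$ and $\sigma_k(P^k_1)-(k\pi,0)\to0$, such that
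\[
|\lambda_k^{-2/(p-1)}u_k-U\circ\sigma_k|\leq C/k
\]
within a fixed distance from the segment $P^k_0P^k_1$. At any fixed positive distance from it, $u_k\to0$ uniformly.
\item[(ii)] The number of nodal domains of $u_k$ is $\frac{k+3}2$ if $s_0=s_1=1$, is $\frac{k+1}2$ if $s_0=s_1=-1$, and is $\frac k2+1$ if $s_0\neq s_1$.
\item[(iii)] The nodal line of $u_k$ stays away from $\partial\Omega$ if and only if $s_0=s_1=-1$.
\end{itemize}
\end{theorem}

Theorems \ref{convex} and \ref{neck} are the cases of the diameters and of a neck.

Chains of spikes on segments are known for singularly perturbed equations, see \cite{AMW} and the discussion in \cite{DP}. There the spikes are far apart and the equation has a mass term. In \eqref{E} neighboring peaks interact at order one, and without a mass term every error radiates a harmonic field into all of $\Omega$. The first point is handled by a spectral inequality in a single strip (Proposition \ref{gap}), which yields the nondegeneracy of the whole chain.

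The harmonic field is what decides the nodal structure. Counting peaks is not enough. If the field had opposite signs on the two sides of the chain, the positive peaks would be joined on one side and the negative peaks on the other, leaving only two nodal domains. We show that the field is generated by the curvature at the two ends, and that it has the same sign on both sides. The peaks of that sign then merge into one nodal domain, while each of the others forms its own. The sign is determined by a planar topological argument (Lemma \ref{Psi}).

The general scheme is a variational Lyapunov--Schmidt reduction, as in \cite{FW,EMP}. The logarithmic cutoff in Lemma \ref{liouville} is the one of \cite{BCN}. Testing an eigenfunction against the generator of dilations, as we do for Proposition \ref{gap}, follows \cite{GP}.

The results have two limitations. First, $p_0$ is not explicit. The proofs work for every $p\geq3$ for which the conclusion of Proposition \ref{gap} holds, but we verify it only for large $p$. Second, some nonconvex domains have no double normal \cite{Bos}, and for them we prove nothing.

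In Section \ref{S2} we study the linearized operator at $U$. In Section \ref{S3} we solve \eqref{E} up to four Lagrange multipliers. In Section \ref{S4} we remove the multipliers, describe the nodal domains and prove the theorems.

\section{Spectral estimates in a strip}\label{S2}

We write $z=(x,y)$, $f(t)=|t|^{p-1}t$, $S_j=(j\pi,(j+1)\pi)\times\R$ and $S=S_0$. We always assume $p\geq3$.

The infimum of $\|\nabla v\|_2^2/\|v\|_{p+1}^2$ over $H^1_0(S)$ is attained by a positive function which is Steiner symmetric about both axes of $S$, by symmetrization and the compactness result of \cite{Li}. A multiple $U$ of it solves $-\Delta U=U^p$. We extend $U$ by odd reflections, so that
\[
-\Delta U=f(U)\ \text{ in }\R^2,\qquad U(x+\pi,y)=U(-x,y)=-U(x,y).
\]
By barriers and separation of variables, $U$ and its derivatives up to order three are $O(e^{-|y|})$. By the strong maximum principle and the Hopf lemma, $U_x>0$ and $U_y<0$ in $\Pi:=(0,\frac\pi2)\times(0,\infty)$, and $q(y):=U_x(0,y)>0$.

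Set $W=f'(U)$ and $L=-\Delta-W$. The invariances of the equation give four solutions of $LY=0$:
\[
Y_1=U_x,\quad Y_2=U_y,\quad Y_3=xU_x+yU_y+\tfrac2{p-1}U,\quad Y_4=yU_x-xU_y .
\]
Their span $\cY$ is invariant under $x\mapsto x+\pi$, and $Y_2,Y_3$ vanish on $\{x=0\}$. If $L\phi=0$, $\phi$ has polynomial growth and $Y\in\cY$, then
\[
\langle\phi,Y\rangle:=\int_\R(\phi_xY-\phi Y_x)\,dy
\]
does not depend on $x$. Computing at $x=0$ and using parity in $y$, we find
\begin{equation}\label{wr}
\begin{gathered}
\langle Y_1,Y_3\rangle=-\Big(\frac12+\frac2{p-1}\Big)\int q^2,\qquad \langle Y_2,Y_4\rangle=-\frac12\int q^2,\\
\langle Y_1,Y_4\rangle=\langle Y_2,Y_3\rangle=0 .
\end{gathered}
\end{equation}

For $A=S_j$ or $A=\Pi$, let $H(A)$ be the Hilbert space with norm given by $\|v\|^2=\int_A(|\nabla v|^2+Wv^2)$. No boundary conditions are imposed. Put
\[
Q_A(v,w)=\int_A(\nabla v\cdot\nabla w-Wvw),\qquad Q_A(v)=Q_A(v,v).
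\]
Since $W=O(e^{-2|y|})$, the form $Q_A$ is a compact perturbation of the scalar product.

Let $\Gamma_0,\Gamma_1,\Gamma_2$ be the sides of $\Pi$ on the lines $x=0$, $x=\frac\pi2$, $y=0$. The functions $U_x$ and $-U_y$ are positive solutions of mixed problems in $\Pi$, hence first eigenfunctions. This gives two facts.
\begin{itemize}
\item[(a)] If $v=0$ on $\Gamma_1$, then $Q_\Pi(v)\geq0$, with equality only if $v\in\R U_x$.
\item[(b)] If $v=0$ on $\Gamma_0\cup\Gamma_2$, then $Q_\Pi(v)\geq0$, with equality only if $v\in\R U_y$.
\end{itemize}
The next proposition is the only place where $p$ has to be large. Its proof is postponed to the end of the section.

\begin{proposition}\label{gap}
There is $p_0\geq3$ such that, for $p\geq p_0$, the second eigenvalue $\nu$ of the Neumann problem $-\Delta\psi=\nu W\psi$ in $H(\Pi)$ satisfies $\nu>1$.
\end{proposition}

The first eigenvalue is $0$. So for $p\geq p_0$, as we assume in the next three lemmas, we have a third fact.
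\begin{itemize}
\item[(c)] $Q_\Pi$ is nondegenerate, and there is no two-dimensional subspace of $H(\Pi)$ on which $Q_\Pi\leq0$.
\end{itemize}

\begin{lemma}\label{cell}
There are $c,C>0$ such that for $v\in H(S)$, with $Q=Q_S$,
\begin{align*}
Q(v)&\geq c\dist(v,\R U_x)^2-C\,Q(v,U)^2&&\text{if $v$ is even in $y$},\\
Q(v)&\geq c\|v\|^2-C\,Q(v,U_y)^2-C\Big(\int_SWvU_y\Big)^2&&\text{if $v$ is odd in $y$}.
\end{align*}
\end{lemma}

\begin{proof}
Split $v=v'+v''$ into parts which are even and odd about $x=\frac\pi2$. They are $Q$-orthogonal and are determined by their restrictions to $\Pi$. By (a), $Q(v'')\geq0$.

Let $v$ be even in $y$ and $Q(v,U)=0$. Since $Q(U)<0$, (c) gives $Q(v')>0$ unless $v'=0$. Hence $Q(v)\geq0$, with equality only on $\R U_x$, and $U_x$ lies in the kernel of $Q$.

Let $v$ be odd in $y$ and $Q(v,U_y)=0$. By (a), $Q(v'')>0$ unless $v''=0$. Since $Q(U_y)=0$, (c) gives $Q(v')>0$ unless $v'\in\R U_y$. Hence $Q(v)>0$ if $v\neq0$ and also $\int WvU_y=0$.

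A compact perturbation of the scalar product which is positive definite on a closed subspace is coercive there. Projecting a general $v$ on these subspaces, we obtain both inequalities.
\end{proof}

\begin{lemma}\label{liouville}
Every bounded solution of $L\phi=0$ in $\R^2$ is a linear combination of $U_x$ and $U_y$. In particular, a solution in $\{x>0\}$ which vanishes on $\{x=0\}$ and tends to zero at infinity is trivial.
\end{lemma}

\begin{proof}
The second claim follows from the first by odd reflection. For the first, note that $\nabla\phi$ is bounded, and that we may treat separately the parts of $\phi$ which are even and odd in $y$.

Write $Q_j$ and $\|\cdot\|_j$ for the form and the norm on $S_j$. Since $U$ and $U_y$ vanish on $\partial S_j$,
\[
Q_j(\phi,U)=Q_j(\phi,U_y)=0 .
\]
Let $\eta=1$ for $|z|\leq R$, $\eta=2-\log|z|/\log R$ for $R\leq|z|\leq R^2$, and $\eta=0$ for $|z|\geq R^2$. Put $\eta_j=\eta(j\pi,0)$ and $\delta_j=\sup_{S_j}|\nabla\eta|$. Then $|\eta-\eta_j|\leq\delta_j(\pi+|y|)$ in $S_j$. Moreover $\int|\nabla\eta|^2\to0$ and $\sum_j\delta_j^2\to0$ as $R\to\infty$.

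\emph{Case 1: $\phi$ is even in $y$.} We have $Q_j(\eta\phi,U)=Q_j((\eta-\eta_j)\phi,U)=O(\delta_j)$ and $\sum_jQ_j(\eta\phi)=\int\phi^2|\nabla\eta|^2\to0$. By Lemma \ref{cell}, the distance of $\eta\phi$ from $\R U_x$ in $H(S_j)$ tends to zero. So $\phi=\alpha_jU_x$ in $S_j$. Since $q>0$ and $\phi$ is continuous, $\alpha_j$ does not depend on $j$.

\emph{Case 2: $\phi$ is odd in $y$.} Define $\psi=\phi-\beta_jU_y$ in $S_j$, with $\beta_j$ chosen so that $\int_{S_j}W\psi U_y=0$. The $\beta_j$ are bounded, and $\psi$ is bounded and Lipschitz in $\R^2$. Let
\[
l_j(v):=Q_j(v,U_y)=\int_{\partial S_j}v\,\partial_nU_y .
\]
Then $l_j(\psi)=0$. As in Case 1, $l_j(\eta\psi)$ and $\int_{S_j}W\eta\psi U_y$ are $O(\delta_j)$. The identity $\eta^2-\eta_j^2=2\eta(\eta-\eta_j)-(\eta-\eta_j)^2$ and the trace inequality give
\[
|l_j(\eta^2\psi)|\leq C\delta_j\|\eta\psi\|_j+C\delta_j^2 .
\]
Testing $L\phi=0$ with $\eta^2\psi$, we get
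\[
\sum_jQ_j(\eta\psi)=\int\psi^2|\nabla\eta|^2-\sum_j\beta_j\,l_j(\eta^2\psi).
\]
By Lemma \ref{cell} and the Cauchy--Schwarz inequality, $\sum_j\|\eta\psi\|_j^2\to0$. So $\phi=\beta_jU_y$ in $S_j$. Since $q'\not\equiv0$ and $\phi\in C^1$, $\beta_j$ does not depend on $j$.
\end{proof}

The next lemma will determine the sign of our solutions away from the chain.

\begin{lemma}\label{Psi}
There is a solution $\Psi$ of $L\Psi=0$ in $\R^2$, odd in $x$ and even in $y$, such that
\[
\Psi=x\big(|y|+O(1)\big),\qquad \nabla\Psi=\nabla(x|y|)+O\big(1+|x|e^{-|y|/2}\big),
\]
and
\begin{equation}\label{sign}
\int_\R q(y)\Psi_x(0,y)\,dy=0,\qquad I:=\int_\R y^2q(y)\Psi_x(0,y)\,dy>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_0(y)$ be smooth, even and equal to $|y|$ for $|y|\geq1$. By (c), we can add to $\zeta_0$ an element of $H(\Pi)$ and obtain a solution $\zeta$ of the Neumann problem $L\zeta=0$ in $\Pi$. We extend $\zeta$ by even reflections. By separation of variables, $\zeta=|y|+\mathrm{const}+O(e^{-|y|/2})$, and this can be differentiated for $|y|\geq1$.

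By (a), there is $w\in H(\Pi)$ solving $Lw=2\zeta_x$, with $w=0$ on $\Gamma_0\cup\Gamma_1$ and $w_y=0$ on $\Gamma_2$. It is $O(e^{-|y|/2})$ together with its gradient. Extend $w$ oddly across the vertical sides and evenly in $y$. Then $\zeta$ and $w$ are $\pi$-periodic in $x$, and $\Psi=x\zeta+w$ solves $L\Psi=0$ and has the stated asymptotics.

On the lines $x=0$ and $x=\pi$ we have $U_{xx}=0$, the function $\Psi_x$ takes the same values, and $U_x$ takes the opposite values $\pm q$. Since $\langle\Psi,U_x\rangle$ is independent of $x$, the first identity in \eqref{sign} follows.

We claim that there are no $0<y_1<y_2$ with $\Psi_x(0,y_1)>0>\Psi_x(0,y_2)$. In this argument nodal domains are taken relative to $\overline\Pi$. For $y$ large, $\zeta>0$, and $\Psi>0$ if $x>0$. So the negative nodal domains of $\zeta$ and of $\Psi$ are bounded. The restriction of either function to a bounded nodal domain, extended by zero, has $Q_\Pi=0$. Therefore:
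\begin{itemize}
\item by (a), each bounded nodal domain of $\Psi$ meets $\Gamma_1$;
\item by (b), each bounded nodal domain of $\zeta$ meets $\Gamma_0\cup\Gamma_2$;
\item by (c), $\zeta$ has at most one bounded nodal domain.
\end{itemize}

Suppose that $y_1,y_2$ exist. Then an arc in $\Pi$, on which $\Psi<0$, joins $(0,y_2)$ to a point $(\frac\pi2,y_2')$ where $\Psi<0$. It separates from infinity the positive nodal domain of $\Psi$ adjacent to $(0,y_1)$. That domain is thus bounded, and contains a point $(\frac\pi2,y_1')$ with $y_1'<y_2'$. On $\Gamma_1$ we have $\Psi=\frac\pi2\zeta$, so
\[
\zeta(\tfrac\pi2,y_1')>0>\zeta(\tfrac\pi2,y_2').
\]
The nodal domain of $\zeta$ containing $(\frac\pi2,y_2')$ is bounded and meets $\Gamma_0\cup\Gamma_2$. Hence it separates $(\frac\pi2,y_1')$ from infinity, and $\zeta$ has two bounded nodal domains. This contradiction proves the claim.

Since $\Psi_x(0,y)>0$ for large $y$, the claim gives $y_0\geq0$ such that $(y^2-y_0^2)\Psi_x(0,y)\geq0$ for all $y$. Hence $I=\int(y^2-y_0^2)\,q\,\Psi_x(0,y)\,dy>0$.
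\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
In this proof we translate $S$ to $(-\frac\pi2,\frac\pi2)\times\R$. Constants do not depend on $p$, and $p\to\infty$. Put $M=U(0)$, $\mu=(pM^{p-1})^{-1/2}$ and
\[
v(\xi)=p\Big(\frac{U(\mu\xi)}M-1\Big)\leq0,\qquad m=\Big(1+\frac vp\Big)^p\leq1,
\]
so that $-\Delta v=m$.

\emph{STEP 1: a pointwise bound for $W$.}
In a disc, the infimum of $\|\nabla\cdot\|_2^2/\|\cdot\|_{p+1}^2$ over $H^1_0$ is $O(1/p)$, see \cite{RW}. Hence $\int_S|\nabla U|^2=\int_SU^{p+1}\leq C/p$. The Poincar\'e inequality $\int U^2\leq\int|\nabla U|^2$ gives $M\geq1$ and, by interpolation, $\int U^p\leq C/p$. Thus $\int m\,d\xi=\frac pM\int U^p\leq C$.

As in \cite{AG}, the Harnack inequality and the classification \cite{CL} of the solutions of $-\Delta V=e^V$ in $\R^2$ with finite mass give
\[
v\to V=-2\log\big(1+|\xi|^2/8\big)\ \text{ in }C^2_{loc}(\R^2),\qquad\int e^V=8\pi .
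\]

The Green function of $S$ equals $\frac1{2\pi}\log^+\frac1{|z-z'|}+O(1)$, uniformly for $|z|\leq1$. So, for $|\xi|\leq1/\mu$,
\begin{equation}\label{green}
p+v(\xi)=\frac1{2\pi}\int\log^+\frac1{\mu|\xi-\xi'|}\,m(\xi')\,d\xi'+O(1).
\end{equation}
Taking $\xi=0$ we find $p\leq C\log(1/\mu)$.

Since $v$ decreases along rays, $v(\xi)$ is at most the mean of $v(t\xi)$ over $\frac12\leq t\leq1$. The corresponding mean of $\log^+\frac1{\mu|t\xi-\xi'|}$ is at most $\log^+\frac1{\mu\max(|\xi|,|\xi'|)}+C$. Fix $R$ with $\int_{B_R}e^V>7\pi$. Subtracting \eqref{green} at $0$, we obtain for $R\leq|\xi|\leq1/\mu$
\[
v(\xi)\leq C-\frac1{2\pi}\log\frac{|\xi|}R\int_{B_R}m\leq C-\frac72\log|\xi| .
\]
As $\mu^2W(\mu\xi)\leq e^{(1-1/p)v(\xi)}$, it follows that
\begin{equation}\label{W1}
\big(1+|v(z/\mu)|\big)\,W(z)\leq C\mu(\mu+|z|)^{-3}\qquad\text{for }|z|\leq1 .
\end{equation}

Let $A=\max_{|z|=1}U$. Then $U\leq A$ for $|z|\geq1$, and $pA^{p-1}\leq C\mu$. So $\cos(3x/4)e^{-|y|/2}$ is a supersolution of $-\Delta-U^{p-1}$ in $\{|y|>1\}$, and $U\leq A\min(1,Ce^{-|y|/2})$ for $|z|\geq1$. Hence
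\begin{equation}\label{W2}
W(z)\leq C\mu e^{-4|y|},\qquad|v(z/\mu)|\leq p\leq C\log(1/\mu)\qquad\text{for }|z|\geq1 .
\end{equation}

\emph{STEP 2: the limit eigenfunction.}
Suppose that $\nu\leq1$ along a sequence $p\to\infty$. Let $\psi$ be a second eigenfunction, extended evenly to $S$, with $\int_SW\psi^2=1$. Then $\int W\psi=0$ and $\int|\nabla\psi|^2=\nu\in(0,1]$.

By the Poincar\'e inequality, the $L^2$ mean of $\psi$ is $O(1+i)$ on $\{2^{i-1}\mu<|z|<2^i\mu\}$ when $1\leq2^i\leq1/\mu$. It is $O(\log(1/\mu)+i)$ on $S\cap\{i<|y|<i+1\}$. Together with \eqref{W1} and \eqref{W2}, this shows that the region $|z|\geq R\mu$ contributes little, for $R$ large and uniformly in $p$, to all the integrals in which we pass to the limit below.

Along a subsequence, $\psi(\mu\xi)$ converges weakly in $H^1_{loc}$ to a function $\psi_\infty$ with finite Dirichlet integral, even in both variables, such that
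\[
-\Delta\psi_\infty=\nu_\infty e^V\psi_\infty,\qquad\nu_\infty\leq1,\qquad\int e^V\psi_\infty=0,\qquad\int e^V\psi_\infty^2=1 .
\]
The metric $e^V|d\xi|^2$ is a round sphere, with eigenvalues $0,1,3,\dots$ Hence, up to a change of sign, $\psi_\infty$ is a positive multiple of $\frac{8-|\xi|^2}{8+|\xi|^2}$.

\emph{STEP 3: an identity.}
Let $X=(\sin x\cosh y,\ \cos x\sinh y)$. This is the holomorphic field $\sin z$, and $\operatorname{div}X=2h$ with $h=\cos x\cosh y$. The function $g=X\cdot\nabla U$ is bounded and even about the lines $x=\pm\frac\pi2$, so it satisfies the Neumann condition. It solves
\[
-\Delta g=Wg+2hf(U).
\]
In particular $\nabla g$ decays exponentially. Testing with $\psi$ gives $(\nu-1)\int W\psi g=2\int hf(U)\psi$. Since $Wg=X\cdot\nabla f(U)$, an integration by parts turns this into
\begin{equation}\label{id}
(1-\nu)\int_Sf(U)\,X\cdot\nabla\psi=2\nu\int_Shf(U)\psi .
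\end{equation}
Now $f(U)=WU/p$, so
\[
\frac pM\int f(U)\,X\cdot\nabla\psi\to\int e^V\xi\cdot\nabla\psi_\infty<0 .
\]
On the other hand, using $\int W\psi=0$,
\[
\frac{p^2}M\int hf(U)\psi=\int W\psi\,v(z/\mu)+p\int W\psi\,(h-1)\frac UM .
\]
Since $|h-1|\leq C|z|^2e^{|y|}$, the last term is $O(p\mu\log(1/\mu))=o(1)$. The other term tends to $\int e^VV\psi_\infty$. This is positive, because $V$ and $\psi_\infty$ are radially decreasing and $\int e^V\psi_\infty=0$. So for large $p$ the left side of \eqref{id} is nonpositive and the right side is positive, a contradiction.
\end{proof}

\section{A preliminary result on the projected problem}\label{S3}

From now on $p\geq p_0$, $\Omega$ and $\cK$ are as in Theorem \ref{main}, and $k$ is large. We take the neighborhood $\mathcal N$ of $\cK$ small, with compact closure in the set of chords.

Given $P\in\mathcal N$ and $a=(a_0,a_1)$, let $\sigma$ be the orientation preserving similarity with $\sigma(P_0)=(a_0,0)$ and $\sigma(P_1)=(k\pi-a_1,0)$. Its ratio is $\lambda=(k\pi-a_0-a_1)/\ell(P)$. A function $u$ solves the Lane Emden problem in $D:=\sigma(\Omega)$ if and only if $\lambda^{2/(p-1)}u\circ\sigma$ solves \eqref{E}.

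Near the two ends of the chord, $D$ is given by $x>b_0(y)$ and by $x<k\pi-b_1(y)$. Here $b_i(0)=a_i$, $b_i''=O(k^{-1})$ and $b_i'''=O(k^{-2})$. The slopes $t_i:=b_i'(0)$ depend only on $P$, and $|t_i|\leq C|\nabla\ell(P)|$. We call $\sigma$ \emph{admissible} if $|a_i|+|t_i|<k^{-1/2}$ for $i=0,1$, and we set
\[
\ep=k^{-1}+|a_0|+|a_1|+|t_0|+|t_1| .
\]
All constants, and all terms $o(1)$ as $k\to\infty$, are uniform over admissible $\sigma$.

Let $\Sigma=[-2,k\pi+2]\times\{0\}$ and $O=D\setminus\Sigma$. We use the weights
\begin{gather*}
r(z)=1+\min\big(|z|,|z-(k\pi,0)|\big),\qquad d(z)=\dist(z,\Sigma),\\
\delta(z)=\dist(z,\partial O),\qquad\omega=(1+d)\,r^{-3},
\end{gather*}
which satisfy $\delta\leq d\leq r\leq Ck$, and the norms
\[
\|\phi\|_*=\sup_D|\phi|/\omega,\qquad\|h\|_{**}=\sup_Dr^5|h| .
\]

We need three elementary facts about $O$. First, in $O$ either $\Delta d=0$, or $\Delta d=1/d$ and $d\geq2$. Hence
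\begin{equation}\label{barrier}
-\Delta(1-e^{-d})\geq\tfrac12e^{-d}\quad\text{in }O .
\end{equation}

Second, count the two sides of $\Sigma$ separately. Then the boundary of $O/k$ is uniformly smooth except at four corners. So if $r(z)\geq2$, $B$ is the ball of center $z$ and radius $c\,r(z)$ with $c\leq\frac14$, and $v=0$ on $\partial O\cap B$, then
\begin{equation}\label{grad}
|v(z)|\leq C_c\,\delta(z)\Big(r(z)^{-1}\sup_{B\cap O}|v|+r(z)\sup_{B\cap O}|\Delta v|\Big).
\end{equation}

Third, there is a positive harmonic function $K$ in $O$ with
\begin{equation}\label{K}
C^{-1}\delta r^{-3}\leq K\leq C\delta r^{-3}\qquad\text{where }r\geq2 .
\end{equation}
Indeed, each corner has opening $\alpha=\frac\pi2+O(k^{-1/2})$. The map $w=z^{\pi/\alpha}$, centered at the corner, turns the nearby boundary of $O/k$ into a uniformly $C^{1,1/4}$ curve. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}, the Poisson kernel with pole at $w=0$ is comparable there to the distance from the boundary divided by $|w|^2$. We add the four kernels, use the Harnack inequality and the Hopf lemma away from the corners, and scale back. This gives \eqref{K}, because $r^{\pi/\alpha}$ is comparable to $r^2$ for $1\leq r\leq Ck$.

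\begin{lemma}\label{outer}
Let $v\in C(\overline D)$ satisfy $|\Delta v|\leq r^{-3}e^{-d}+r^{-5}$ in $O$ and $|v|\leq r^{-3}$ on $\partial O$. Then $\|v\|_*\leq C$. If moreover $\Delta v$ and $v|_{\partial O}$ vanish where $r<R$, then
\[
|v|\leq C(1+\delta/R)\,r^{-3}.
\]
\end{lemma}

\begin{proof}
The first claim is the case $R=1$ of the second. By a partition of unity write $v=\sum v_\rho$, where $\rho\geq R/2$ runs over the powers of $2$, and $\Delta v_\rho$ and $v_\rho|_{\partial O}$ are supported in $\{\rho/2\leq r\leq2\rho\}$.

We have $|v_\rho|\leq C\rho^{-3}$ in $O$. For the boundary values this is the maximum principle, and for the source $r^{-3}e^{-d}$ it follows from \eqref{barrier}. For the source $r^{-5}$, note that the Green function of $O$ is dominated by that of the complement of $\Sigma$. The latter is at most $C+\log^+(\rho/|z-z'|)$ when $r(z')\leq2\rho$.

By \eqref{grad} and \eqref{K}, $|v_\rho|\leq C\rho^{-4}\delta\leq C\rho^{-1}K$ on $\{r=4\rho\}$. By the maximum principle, $|v_\rho|\leq C\rho^{-1}K$ in $\{r\geq4\rho\}$. We sum the first bound over $\rho\geq r/4$ and the second over $R/2\leq\rho<r/4$.
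\end{proof}

We now define the approximate solution. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$, and let $\chi(t)=1-\theta(|t|)$. Let $\cR=(-2,k\pi+2)\times(-k^{1/4},k^{1/4})$. Then
\[
D\cap\cR=\{|y|<k^{1/4},\ b_0(y)<x<k\pi-b_1(y)\},
\]
and $b_i=o(1)$ for $|y|\leq k^{1/4}$. For a function $Y$, we denote by $\widehat Y$ the function equal to $\chi(k^{-1/4}y)Y$ in $D\cap\cR$ and to $0$ in the rest of $D$. Define
\[
\widetilde U=\widehat{U_b},\qquad U_b(x,y)=U\big(x-\chi(x)b_0(y)+\chi(x-k\pi)b_1(y),\,y\big).
\]
Then $\widetilde U=0$ on $\partial D$ and $|\widetilde U|\leq Ce^{-d}$. The error $\Delta\widetilde U+f(\widetilde U)$ is $O(\ep(1+y^4)e^{-|y|})$ where $|x|\leq1$ or $|x-k\pi|\leq1$. Apart from this, there is only an exponentially small term due to the cutoff in $y$. Thus
\begin{equation}\label{error}
\|\Delta\widetilde U+f(\widetilde U)\|_{**}\leq C\ep .
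\end{equation}

The map $v\mapsto v^\sharp(x,y)=(-1)^{k+1}v(k\pi-x,y)$ preserves $U$ and exchanges the two ends. So it is enough to argue at the left end. Put
\[
e_0=L(\theta(x)U_x),\qquad e_0^\perp=\theta'(x)U_y,\qquad e_1=e_0^\sharp,\qquad e_1^\perp=(e_0^\perp)^\sharp .
\]
The functions $e_0,e_0^\perp$ are supported in $\frac12\leq x\leq1$. For $\mathbf c=(c_0,c_1,c_0^\perp,c_1^\perp)\in\R^4$ we write $\mathbf c\cdot\mathbf e=\sum_i(c_i\widehat{e_i}+c_i^\perp\widehat{e_i^\perp})$. Green's formula gives
\begin{equation}\label{flux}
\int\phi\,L(\theta Y)=\langle\phi,Y\rangle\qquad\text{if }L\phi=0,\ Y\in\cY .
\end{equation}
Hence, by \eqref{wr} and parity,
\begin{equation}\label{pair}
\int e_0Y_3\neq0,\qquad m_0:=\int e_0^\perp Y_2>0,\qquad\int e_0Y_2=\int e_0^\perp Y_3=0 .
\end{equation}
Finally, let $\theta_j(x)=\theta(x-j\pi)$, $j_*=\lfloor k/2\rfloor$ and $F_j(\phi,Y)=\int_D\phi\,\widehat{L(\theta_jY)}$. We say that $\phi$ is \emph{normalized} if $F_{j_*}(\phi,Y)=0$ for all $Y\in\cY$. These are four linear conditions.

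\begin{proposition}\label{linear}
Let $k$ be large. If $\phi$ is normalized and
\begin{equation}\label{lin}
-\Delta\phi-f'(\widetilde U)\phi=h+\mathbf c\cdot\mathbf e\quad\text{in }D,
\end{equation}
then
\[
\|\phi\|_*+|\mathbf c|\leq C\Big(\|h\|_{**}+\sup_{\partial D}r^3|\phi|\Big).
\]
For each $h\in L^\infty(D)$ there is a unique pair $(\phi,\mathbf c)$ solving \eqref{lin} with $\phi$ normalized and $\phi=0$ on $\partial D$.
\end{proposition}

\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that, along a sequence $k\to\infty$, we have $\|\phi\|_*+|\mathbf c|=1$ while $\|h\|_{**}+\sup_{\partial D}r^3|\phi|\to0$. We pass to subsequences without further notice.

\emph{STEP 1: the ends.}
Near the left end, $\phi$ converges locally uniformly up to the boundary to a solution of
\begin{gather*}
L\phi_\infty=c_0e_0+c_0^\perp e_0^\perp\ \text{ in }\{x>0\},\qquad\phi_\infty(0,y)=0,\\
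|\phi_\infty|\leq(1+|y|)(1+|z|)^{-3}.
\end{gather*}
Here $c_0,c_0^\perp$ denote the limits. Multiplying by $Y_2$ and by $Y_3$ and using \eqref{pair}, we get $c_0=c_0^\perp=0$. Then $\phi_\infty=0$ by Lemma \ref{liouville}. The same holds at the right end. So $\mathbf c\to0$, and $\phi\to0$ uniformly on $\{r\leq R\}$ for every $R$.

\emph{STEP 2: the outer region.}
Let $T=\sup_De^{-d}r^3|\phi|\leq1$. Then $|f'(\widetilde U)\phi|\leq CTr^{-3}e^{-d}$ in $D$, and $|\phi|\leq Tr^{-3}$ on $\Sigma\cap D$. Lemma \ref{outer} gives $1\leq CT+o(1)$.

As $(1+d)e^{-d}\to0$ for $d\to\infty$, there are points $z_k$ with $d(z_k)$ bounded and $r(z_k)^3|\phi(z_k)|\geq c>0$. By Step 1, $r(z_k)\to\infty$.

Next we split $\Delta\phi$ and $\phi|_{\partial O}$ into a part supported in $\{r\leq2R\}$ and a part supported in $\{r\geq R\}$. The first part is $o(1)$ by Step 1. So Lemma \ref{outer} gives, for each fixed $R$,
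\begin{equation}\label{refined}
|\phi|\leq C(1+d/R)\,r^{-3}+o(1)\,\omega,
\end{equation}
with $C$ independent of $R$.

\emph{STEP 3: the chain.}
Let $j$ be such that $z_k\in\overline{S_j}$, and put $r_j=r(j\pi,0)$. The functions $r_j^3\phi(x+j\pi,y)$ converge locally to a nonzero solution $\phi_\infty$ of $L\phi_\infty=0$ in $\R^2$. By \eqref{refined}, $|\phi_\infty|\leq C(1+|y|/R)$ for every $R$, so $\phi_\infty$ is bounded. By Lemma \ref{liouville}, it is a combination of $Y_1$ and $Y_2$.

Let $Y\in\{Y_3,Y_4\}$ and $Y^j(x,y)=Y(x-j\pi,y)$, which belongs to $\cY$. We test \eqref{lin} with the cutoff $\widehat Z$ of $Z=(\theta_j-\theta_{j_*})Y^j$. Its support does not meet that of $\mathbf c\cdot\mathbf e$, and $|Z|\leq C(1+|x-j\pi|+|y|)e^{-|y|}$. Since $\phi$ is normalized,
\[
|F_j(\phi,Y^j)|\leq C\|h\|_{**}\int_{r_j}^\infty s^{-4}\,ds+O(k^{-8})=o(r_j^{-3}).
\]
By \eqref{flux} and dominated convergence, $\langle\phi_\infty,Y_3\rangle=\langle\phi_\infty,Y_4\rangle=0$. Then \eqref{wr} gives $\phi_\infty=0$, a contradiction.
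\end{proof}

Let $E(u;D)=\int_D\big(\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}\big)$, and let $E_0=E(U;S)>0$.

To describe the dependence on $\sigma$, consider a curve of admissible similarities and the vector field $V=\dot\sigma\circ\sigma^{-1}$. Write
\[
V(0,0)=(A_0,B_0),\qquad V(k\pi,0)=(-A_1,B_1).
\]
The vectors $A=(A_0,A_1)$ and $B=(B_0,B_1)$ are linear coordinates on the four-dimensional space of such fields. If $P$ is kept fixed, then $B=0$ and $A=\dot a+o(|\dot a|)$.

\begin{proposition}\label{projected}
For $k$ large and $\sigma$ admissible, there are $\mathbf c\in\R^4$ and $u=\widetilde U+\phi$ such that
\begin{equation}\label{proj}
\begin{gathered}
-\Delta u=f(u)+\mathbf c\cdot\mathbf e\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,\\
\|\phi\|_*+|\mathbf c|\leq C\ep .
\end{gathered}
\end{equation}
The vector $\mathbf c$ and the energy $J=E(\lambda^{2/(p-1)}u\circ\sigma;\Omega)$ are $C^1$ functions of $\sigma$, and
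\begin{equation}\label{J}
J=kE_0\big(k\pi/\ell(P)\big)^{4/(p-1)}\big(1+O(\ep/k)\big).
\end{equation}
For variations with $|A|+|B|=1$ we have
\begin{equation}\label{dc}
\dot c_i=A_i+o(1),
\end{equation}
and, at points where $c_0=c_1=0$,
\begin{equation}\label{dJ}
\dot J=\lambda^{4/(p-1)}\sum_{i=0,1}c_i^\perp\big(m_0B_i+o(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $N(\phi)=f(\widetilde U+\phi)-f(\widetilde U)-f'(\widetilde U)\phi$. Since $p\geq3$ and $(e^{-d}+r^{-2})\,\omega^2\leq Cr^{-5}$,
\[
\|N(\phi)-N(\phi')\|_{**}\leq C(\|\phi\|_*+\|\phi'\|_*)\|\phi-\phi'\|_*
\]
on the unit ball of $\|\cdot\|_*$. By \eqref{error}, Proposition \ref{linear} and the contraction principle, there is a normalized $\phi$ satisfying \eqref{proj}. It is unique in a ball $\|\phi\|_*\leq\rho_0$, with $\rho_0$ independent of $k$.

For the same reason $\|(f'(u)-f'(\widetilde U))w\|_{**}\leq C\ep\|w\|_*$. So Proposition \ref{linear} remains true with $f'(u)$ in place of $f'(\widetilde U)$. We transport the problem to the fixed domain $\Omega$ and apply the implicit function theorem in $W^{2,4}(\Omega)\cap H^1_0(\Omega)$. By uniqueness, $\lambda^{2/(p-1)}u\circ\sigma$ and $\mathbf c$ are $C^1$ functions of $\sigma$.

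From the definition, $E(\widetilde U;D)=kE_0+O(\ep)$. Moreover $\int|\nabla\phi|^2=-\int\phi\Delta\phi=O(\ep^2)$, and by \eqref{error} we get $E(u;D)=E(\widetilde U;D)+O(\ep^2)$. Since $J=\lambda^{4/(p-1)}E(u;D)$, formula \eqref{J} follows.

Now let $|A|+|B|=1$. Then $|V|\leq C$ in $D$, and $|\nabla V|+|\dot\lambda/\lambda|\leq C/k$. Let $\dot u$ be the derivative of $u$ at fixed $z$. The functions $\mathbf e$, the normalization, and $\widetilde U$ near $x=j_*\pi$ do not depend on $\sigma$. So $\dot u$ is normalized and
\[
-\Delta\dot u-f'(u)\dot u=\dot{\mathbf c}\cdot\mathbf e\ \text{ in }D,\qquad\dot u=-V\cdot\nabla u\ \text{ on }\partial D .
\]
By scaled elliptic estimates, $|\nabla\phi|\leq C\ep$ in $D$ and $|\nabla\phi|\leq C\ep r^{-3}$ on $\partial D$.

Let $w_0=-(1-\theta(x))U_x$ and $w=A_0\widehat{w_0}+A_1\widehat{w_0^\sharp}$. We have $Lw_0=e_0$ and $w_0(0,y)=-q(y)$, while $\nabla U(0,y)=(q(y),0)$. Therefore
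\begin{gather*}
\big\|-\Delta w-f'(u)w-A_0\widehat{e_0}-A_1\widehat{e_1}\big\|_{**}=o(1),\\
\sup_{\partial D}r^3|\dot u-w|=o(1).
\end{gather*}
Proposition \ref{linear}, applied to $\dot u-w$, gives \eqref{dc} and $\|\dot u-w\|_*=o(1)$.

Finally, the derivative of $\lambda^{2/(p-1)}u\circ\sigma$ is $\lambda^{2/(p-1)}v\circ\sigma$, where
\[
v=\dot u+V\cdot\nabla u+\frac{2\dot\lambda}{(p-1)\lambda}\,u .
\]
Hence $\dot J=\lambda^{4/(p-1)}\int_D(\mathbf c\cdot\mathbf e)\,v$. On the support of $\widehat{e_0^\perp}$ we have $v=A_0\theta U_x+B_0U_y+o(1)(1+y^2)$. As $e_0^\perp$ is odd in $y$, we get $\int\widehat{e_0^\perp}v=m_0B_0+o(1)$. The right end is analogous, and \eqref{dJ} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

We first choose $\sigma$ so that the multipliers vanish. Then we find the sign of $\phi$, near the ends and afterwards in the whole outer region. The nodal domains are counted last.

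\begin{lemma}\label{exist}
For every large $k$ there is an admissible $\sigma$ with $\mathbf c=0$, $\ep\leq C/k$ and $|\ell(P)-\ell_0|\leq C/k^2$.
\end{lemma}

\begin{proof}
Fix $\Lambda\geq1$ and let $\mathcal A=\{P\in\mathcal N:|\ell(P)-\ell_0|\leq\Lambda^2/k^2\}$. For $k$ large, $\mathcal A$ is a compact neighborhood of $\cK$, and $|\ell-\ell_0|=\Lambda^2/k^2$ on its boundary. The smooth function $\ell-\ell_0$ does not change sign near $\cK$, so $|\nabla\ell|^2\leq C|\ell-\ell_0|$ there. Hence $|t_i|\leq C\Lambda/k$ on $\mathcal A$.

Fix $P\in\mathcal A$. By \eqref{proj}, $|(c_0,c_1)|\leq C\Lambda/k$ at $a=0$. By \eqref{dc}, the derivative of $a\mapsto(c_0,c_1)$ is $\mathrm{Id}+o(1)$. So this map has a unique zero $a(P)$, which is $C^1$ in $P$ and satisfies $|a(P)|\leq C\Lambda/k$. On the surface $a=a(P)$, formula \eqref{J} becomes
\[
J=kE_0(k\pi/\ell_0)^{4/(p-1)}\big(\ell_0/\ell(P)\big)^{4/(p-1)}\big(1+O(\Lambda/k^2)\big),
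\]
with constants independent of $\Lambda$ once $k$ is large.

We fix $\Lambda$ so large that the variation of order $\Lambda^2/k^2$ in $\ell$ dominates the error. If $\ell\leq\ell_0$ in $\mathcal N$, then $J$ is larger on $\partial\mathcal A$ than on $\cK$. If $\ell\geq\ell_0$, it is smaller. In both cases $J$ has an interior extremum on the surface.

At this point, tangent vectors to the surface satisfy $\dot c_0=\dot c_1=0$, so $A=o(|B|)$ by \eqref{dc}. The tangent plane is two-dimensional, so $B$ takes every value in $\R^2$. Since $\dot J=0$, \eqref{dJ} gives $c_0^\perp=c_1^\perp=0$.
\end{proof}

From now on $u=\widetilde U+\phi$ is the exact solution given by Lemma \ref{exist}, so that $\|\phi\|_*\leq C/k$. It is enough to prove Theorem \ref{main} along a subsequence of any sequence $k\to\infty$ of the right parity. So we may assume that
\[
kb_0(y)\to b(y)=\alpha+\beta y+\tfrac\kappa2y^2
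\]
locally uniformly, and likewise for $b_1$. Here $\kappa$ is $\ell_0/\pi$ times the curvature at the first end of a chord of $\cK$, so it has sign $s_0$. By elliptic estimates we may also assume that $k(u-U)$ converges near the left end, locally in $C^1$, to a solution $\psi$ of
\begin{equation}\label{half}
\begin{gathered}
L\psi=0\ \text{ in }\{x>0\},\qquad\psi(0,y)=-b(y)q(y),\\
|\psi|\leq C(1+|y|)(1+|z|)^{-3}.
\end{gathered}
\end{equation}

\begin{lemma}\label{quadrupole}
Let $\gamma=-\kappa I/\pi$, with $I>0$ as in \eqref{sign}. Then, as $\rho\to\infty$,
\[
\rho^2\psi(\rho z)\to\gamma\,\frac{x|y|}{|z|^4}
\]
uniformly on compact subsets of $\{x\geq0\}\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $Y$ vanishes on $\{x=0\}$ and the terms at infinity vanish, Green's formula reads
\begin{equation}\label{G}
-\int_{\{x>0\}}\psi\,LY=\int_\R b(y)q(y)Y_x(0,y)\,dy .
\end{equation}
With $Y=Y_2$ we get $0=\int bqq'=-\frac\beta2\int q^2$, so $\beta=0$. Then the part of $\psi$ which is odd in $y$ vanishes on $\{x=0\}$, and is zero by Lemma \ref{liouville}. Thus $\psi$ is even in $y$.

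By \eqref{half}, $|\rho^2\psi(\rho z)|\leq C(|y|+\rho^{-1})|z|^{-3}$. So along subsequences $\rho^2\psi(\rho z)$ converges, locally uniformly in $\{x\geq0\}\setminus\{0\}$. In each quadrant the limit is harmonic, vanishes on both sides and is $O(|z|^{-2})$. By reflection and Laurent expansion it equals $\gamma x|y||z|^{-4}$ for some $\gamma$.

To find $\gamma$, we take $Y=\Psi\,\chi(|z|/\rho)$ in \eqref{G}. By \eqref{sign}, the right side tends to $\kappa I/2$. The left side equals
\[
\int\psi\,\big(2\nabla\Psi\cdot\nabla[\chi(|z|/\rho)]+\Psi\,\Delta[\chi(|z|/\rho)]\big).
\]
By Lemma \ref{Psi} and dominated convergence, it tends to
\[
\gamma\int_{-\pi/2}^{\pi/2}\sin^2\vartheta\cos^2\vartheta\,d\vartheta\int_0^\infty\big(5\chi'(t)+t\chi''(t)\big)\,dt=\gamma\cdot\frac\pi8\cdot(-4).
\]
Hence $\gamma=-\kappa I/\pi$ for every subsequence.
\end{proof}

So the limit has sign $s:=-s_0$ at the left end, on both sides of the chain. At the right end it has sign $(-1)^{k+1}(-s_1)$. This is again $s$, by our choice of the parity of $k$.

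\begin{lemma}\label{far}
There is $R_*$ such that, for $k$ large, $s\phi>0$ in $D\cap\{d\geq R_*\}$.
\end{lemma}

\begin{proof}
Let $g=sk\phi$. By \eqref{error} and \eqref{proj}, $g$ satisfies the assumptions of Lemma \ref{outer} up to a constant factor, and $g=0$ on $\partial D$. Fix $R$ large. Write $g=g_1+g_2$, where the Laplacian and the boundary values on $\partial O$ are supported in $\{r\leq2R\}$ for $g_1$ and in $\{r\geq R\}$ for $g_2$. Both functions vanish on $\partial D$. The constants below do not depend on $R$.

By Lemma \ref{outer}, $|g_2|\leq C(1+\delta/R)r^{-3}$. We claim that
\begin{equation}\label{g2}
|g_2|\leq CR^{-1}\delta r^{-3}\qquad\text{where }d\geq R .
\end{equation}
This is clear where $\delta=d$. At the other points the nearest point of $\partial O$ lies on $\partial D$, and $d\geq cr$ because the chord is transversal to $\partial D$. There \eqref{g2} follows from \eqref{grad}.

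The set $O\cap\{3R<r<5R\}$ consists of four pieces. As $k\to\infty$, they converge smoothly to quarters of an annulus. On each piece $g_1$ is harmonic and vanishes on $\partial O$. At the left end, $k\phi$ converges to $\psi+\chi(x)b(y)U_x$, and the last term is exponentially small on these pieces. Moreover $|g_2|\leq CR^{-3}$ there.

So, by Lemma \ref{quadrupole}, $R^2g_1(Rz)$ is uniformly as close as we wish to $|\gamma|\,x|y||z|^{-4}$ on these pieces, provided first $R$ and then $k$ are large. By boundary estimates for harmonic functions, it is also close in $C^1$ near the middle arcs. The function $x|y||z|^{-4}$ is positive in each quadrant and has nonzero normal derivative on the sides. The same argument applies at the right end. Hence $g_1\geq c\,\delta r^{-3}$ on $\{r=4R\}$.

By \eqref{K} and the maximum principle, $g_1\geq c'\delta r^{-3}$ in $O\cap\{r\geq4R\}$. Together with \eqref{g2}, this proves the lemma with $R_*=4R$ and $R$ large.
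\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_k=\lambda^{2/(p-1)}u\circ\sigma$. Statement (i) follows from Lemma \ref{exist}, from the definition of $\widetilde U$, and from $|\phi|\leq Ck^{-1}r^{-2}$. We prove (ii) and (iii) for $u$. We fix a large $R\geq R_*$ and let $\mathcal T=D\cap\{d\leq R\}$.

\emph{STEP 1: the cells.}
In $\mathcal T$ we have $u-U\to0$ uniformly in $C^1$. The function $U$ vanishes only on the lines $x=j\pi$, and $|U_x|=q\geq c_R>0$ on their parts with $|y|\leq R$. Also $u=0$ on $\partial D$. Hence $\{u\neq0\}\cap\mathcal T$ has exactly $k$ components $\mathcal T_0,\dots,\mathcal T_{k-1}$, which we call cells. The cell $\mathcal T_j$ is close to $S_j\cap\{|y|\leq R\}$, and $u$ has sign $(-1)^j$ in it.

\emph{STEP 2: every nodal domain contains a cell.}
Otherwise there is a nodal domain contained in $\{d>R\}$. Let $v$ be the restriction of $u$ to it, extended by zero. We have $|u|^{p-1}\leq C(e^{-2d}+k^{-2}r^{-4})$. Moreover $\int e^{-d}v^2\leq2\int|\nabla v|^2$ by \eqref{barrier}, and $k^{-2}\int v^2\leq C\int|\nabla v|^2$ by the Poincar\'e inequality. So
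\[
\int|\nabla v|^2=\int|u|^{p-1}v^2\leq C(e^{-R}+R^{-4})\int|\nabla v|^2 ,
\]
which is impossible for $R$ large.

\emph{STEP 3: the count.}
In $D\setminus\cR$ we have $u=\phi$, so $su>0$ there by Lemma \ref{far}. Let $(-1)^j=s$, and consider the vertical segment $x=(j+\frac12)\pi$, $|y|\leq k^{1/4}$. On it $su>0$. This follows from Step 1 for $|y|\leq R$, and from $s\widetilde U\geq0$ and $s\phi>0$ for $|y|\geq R$.

Let $\mathcal G$ be the union of $D\setminus\cR$ and of all these segments. Each component of $D\setminus\cR$ contains one of the two horizontal sides of $D\cap\cR$, and the segments join these two sides. So $\mathcal G$ is connected, and all the cells of sign $s$ lie in one nodal domain. The cells of sign $-s$ lie in different components of $D\setminus\mathcal G$, hence in different nodal domains.

By Step 2, the number of nodal domains is
\[
1+\#\{0\leq j\leq k-1:(-1)^j=s_0\},
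\]
and this is (ii).

\emph{STEP 4: the boundary.}
Let $s_0=s_1=-1$. Then $k$ is odd, $s=1$, and $u>0$ in both end cells. In the part of $D\cap\cR$ where $x\leq\frac\pi2$ or $x\geq k\pi-\frac\pi2$, we have $\widetilde U\geq0$. So $u>0$ there, by Step 1 and Lemma \ref{far}. Since also $u>0$ in $D\setminus\cR$, the nodal line lies in $[\frac\pi2,k\pi-\frac\pi2]\times[-k^{1/4},k^{1/4}]$, which is a compact subset of $D$.

If instead $s_i=1$ for some $i$, then $u$ has sign $-s$ in the corresponding end cell, and sign $s$ outside $\cR$. So $u$ changes sign along curves arbitrarily close to $\partial D$, and the nodal line touches the boundary. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\cK$ be the set of pairs of boundary points at distance $\ell_0=\operatorname{diam}\Omega$. The corresponding segments are orthogonal to $\partial\Omega$ at both ends, and by convexity their interiors lie in $\Omega$. So $\cK$ is an extremal set of chords. For $P\in\cK$, the domain lies in the disc of radius $\ell_0$ centered at either end, so the curvature at the other end is at least $1/\ell_0$. Hence $s_0=s_1=1$, and we apply Theorem \ref{main} with $k=2n-3$.
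\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}]
Let $P$ be a neck of length $\ell_0$, with curvatures $\kappa_0,\kappa_1<0$ at its ends. Let $\tau_0,\tau_1$ be arclength parameters on $\partial\Omega$ near the two ends, oriented in the same direction. Then
\[
\ell=\ell_0+\frac{(\tau_0-\tau_1)^2}{2\ell_0}-\frac{\kappa_0\tau_0^2+\kappa_1\tau_1^2}2+o(\tau_0^2+\tau_1^2).
\]
So $P$ is a strict local minimum of $\ell$, and $\cK=\{P\}$ is extremal with $s_0=s_1=-1$. We apply Theorem \ref{main} with $k=2n-1$.
\end{proof}

\begin{remark}
Theorem \ref{main} also applies to every multiply connected domain whose boundary curvature never vanishes. Take two boundary components at minimal distance, and let $\cK$ be the set of shortest segments from the first to the second. So in these domains too, every large $n$ is the number of nodal domains of some solution of \eqref{E}.
\end{remark}

\end{document}
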